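\documentclass[prb,preprint]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\cB{\mathcal{B}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}

\begin{document}

\title{Telling local gravity from local acceleration: six light rays are necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been argued that gravity can be told from acceleration because the local deflection of light in Schwarzschild geometry is three times the elevator value. That factor depends on the choice of radial coordinate. We derive a coordinate-independent replacement, valid in any spacetime and for any motion of the laboratory. Six pulses exchanged along the sides of a triangle of side $L$ have nine crossings. In flat spacetime, eight of the crossings force the ninth. In curved spacetime the ninth fails, to leading order by $\sqrt3L^3/8$ times a component of the Weyl tensor, and ten such experiments determine the whole tensor. We evaluate the effect in Schwarzschild geometry and for particles of arbitrary speed. We also prove that no pattern of crossings of five or fewer rays can reveal gravity. The best earlier test of this kind used sixteen light signals.
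\end{abstract}

\maketitle

\section{Introduction}

Alice is shut in an elevator. She feels a steady weight, and would like to know whether she is standing on a planet or being towed through empty space. She may experiment with light. If the elevator is being towed with acceleration $g$, a horizontal pulse crossing a distance $H$ drops by $gH^2/2c^2$. Balbus\cite{bal} calculated the corresponding drop in Schwarzschild geometry, found three times this value, and concluded that the local deflection of light can in principle settle Alice's question. A factor of two has also been reported.\cite{dm} Ehlers and Rindler,\cite{er} on the other hand, had stressed that local bending is given exactly by the Equivalence Principle (EP). As we recall below, the factor depends on what is counted as a straight line, and the drop from a true straightedge has the elevator value.

In this paper we find a deflection measurement that does settle the question, and show that it uses as few rays as possible. Alice puts three lamps at the corners of an equilateral triangle of side $L$. They flash together, and each sends a pulse toward each of the other two. Ideally the six pulses meet in pairs nine times: at the three departures, at the three midpoints of the sides, and at the three arrivals. She adjusts positions, timing and aim until eight of these coincidences are exact, and looks at the last midpoint. In flat spacetime the ninth coincidence then occurs automatically, however the elevator accelerates, spins or flexes. In curved spacetime the two pulses miss each other, along the normal to the triangle, by
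\beq\label{main}
d=-{\sqrt3\over 8}\,L^3\,C_{tzxy}+O(L^4).
\eeq
Here $C_{\alpha\beta\gamma\delta}$ is the Weyl tensor in an orthonormal frame in which the triangle is at rest in the $xy$ plane. No straightedge is involved, and no weak-field approximation is made. The gap $d$ is a signed sum of the six local deflections, in which the coordinate-dependent parts cancel.

The closest earlier result is due to Nenashev and Baranovskii.\cite{nb} They proved that a nonzero Weyl tensor can be detected without rulers or clocks by sixteen light signals among eight events, and found a defect of order $L^3$. The idea of testing for curvature through the failure of an incidence theorem of Minkowski space is taken from their work. We reduce the number of rays from sixteen to six, and prove that it cannot be reduced further. Our rays lie on a hyperboloid doubly ruled by null lines, a standard example of a photon surface.\cite{cve,fhp}

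In \S 2 we identify the coordinate-dependent part of the deflection of one ray. In \S 3 we prove the flat-space closure property. The main calculation is in \S 4, where we find the gap for an arbitrary $3\times3$ grid of rays on the hyperboloid. It is applied to Schwarzschild geometry, and extended to particles of finite mass, in \S 5. In \S 6 we show that five rays never suffice, and \S 7 discusses the scope of the results.

\section{Local deflection of a single ray}

We set $G=c=1$, take the metric to be smooth with signature $-+++$, and follow the curvature conventions of Misner, Thorne and Wheeler.\cite{mtw} Consider a particle at a turning point $r_0>2M$ of an equatorial Schwarzschild orbit, where a static observer measures its speed to be $\beta$. Its squared angular momentum per unit mass is $r_0^2\beta^2/(1-\beta^2)$, and $u=1/r$ obeys
\beq\label{orbit}
{d^2u\over d\phi^2}+u=3Mu^2+{M(1-\beta^2)\over r_0^2\beta^2}.
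\eeq
Light corresponds to $\beta=1$. Measure $\phi$ from the turning point, and use the radial coordinate $\tilde r=r-\lambda M$, with $\lambda$ a constant. A Taylor expansion of (\ref{orbit}) gives the drop below the coordinate line $\tilde r\cos\phi=\tilde r_0$:
\beq\label{drop}
\tilde r-{\tilde r_0\over\cos\phi}=-{M\phi^2\over2}\left({1\over\beta^2}+2-\lambda\right)+O(\phi^4).
\eeq
For $\lambda=0$ this is the formula of Ref.~\onlinecite{bal}. The factor for light is $3-\lambda$, and can be given any value we please.

A straightedge is a geodesic of the spatial metric. It obeys (\ref{orbit}) with the last term replaced by $-M/r_0^2$, and so drops by $(M\phi^2/2)(2-\lambda)$ in the same coordinates. Subtracting, and converting to proper distance, we find that the particle falls below the straightedge by $gH^2/2\beta^2$. Here $H=r_0\phi$, and $g=Mr_0^{-2}(1-2M/r_0)^{-1/2}$ is the proper acceleration of the static observer. This is the elevator value, in agreement with Ref.~\onlinecite{er}.

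No other arrangement of rays can do better at this order. In Riemann normal coordinates, every ray crossing a region of size $L$ stays within $O(L^3)$ of a null straight line. The earliest order at which the paths of light can betray gravity is therefore $L^3$.

\section{Six rays in flat spacetime}

We first say what Alice is allowed to observe. Her laboratory is a convex normal neighborhood $\cU$, which may be all of Minkowski space. A \emph{ray} is a null geodesic of $\cU$, extended as far as it goes. A \emph{meeting} is an event that lies on at least two of the rays in her experiment. The \emph{record} of the experiment lists the meetings, the rays through each, and the time order of the meetings along each ray. A record makes no reference to coordinates or to the motion of the apparatus. It \emph{reveals gravity} if no set of null lines in Minkowski space has the same record.

Start with the hyperboloid $x^2+y^2-t^2=\rho^2$, $z=0$. Through each of its points pass exactly two null lines lying within it, one from each of the families
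\begin{align}
a(\phi):\quad X&=\rho\,(0,\cos\phi,\sin\phi,0)+sk, & k&=(1,-\sin\phi,\cos\phi,0),\label{aray}\\
b(\psi):\quad X&=\rho\,(0,\cos\psi,\sin\psi,0)+sl, & l&=(1,\sin\psi,-\cos\psi,0).\label{bray}
\end{align}
The lines $a(\phi)$ and $b(\psi)$ are parallel if $\psi-\phi=\pi$ modulo $2\pi$. Otherwise they meet at the time
\beq\label{time}
t=\rho\tan{\psi-\phi\over2}.
\eeq
A \emph{grid} consists of three distinct lines $a_i=a(\phi_i)$ and three distinct lines $b_j=b(\psi_j)$, with no $a_i$ parallel to a $b_j$. Call their tangents $k_i$, $l_j$, their meetings $X_{ij}$, and the times of these meetings $t_{ij}$. Indices are taken modulo 3.

Alice's triangle is the grid $\phi_i=\psi_i=2\pi i/3$, with $L=2\sqrt3\rho$. The $a$ rays run counterclockwise and the $b$ rays clockwise. The ray $a_i$ meets $b_{i-1}$, $b_i$ and $b_{i+1}$ at the times $-L/2$, $0$ and $L/2$. We now prove the closure property:

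\emph{Suppose that six null lines $a_i$, $b_j$ in Minkowski space have the eight distinct meetings $a_i\cap b_j$, $(i,j)\ne(3,3)$, in the same order along each line as in the triangle. Then $b_3$ meets $a_3$, between the other two meetings on $a_3$.}

The four meetings with $i,j\le2$ span an affine subspace $\Pi$. It contains two null directions, so it is timelike, of dimension two or three. The lines $a_1,a_2,b_1,b_2$ each have two points in $\Pi$ and so lie in it. The same is then true of $a_3$ and $b_3$. If $\Pi$ were a plane it would have only two null directions. The $b$ lines would be parallel, and would cross $a_1$ and $a_2$ in the same order. The orders are in fact $(3,1,2)$ and $(1,2,3)$, so $\Pi$ is three-dimensional.

By solving three independent linear equations, we can choose the origin in $\Pi$ so that $X\cdot X$ takes the same value $\kappa$ at the four meetings. Along a null line $X\cdot X$ is an affine function of the parameter, so it is constant if it takes the same value twice. Hence $X\cdot X=\kappa$ on all six lines. On each of them $X$ is orthogonal to the null tangent, and is thus either spacelike or a multiple of the tangent. If $\kappa$ were zero, all six lines would pass through the origin, and the meetings would not be distinct. So $\kappa=\rho^2>0$, and the lines lie on the hyperboloid. After a reflection if necessary, they have the form $a(\phi_i)$ and $b(\psi_j)$.

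By (\ref{time}), the order along $a_1$ shows that $\psi_3,\psi_1,\psi_2$ are in counterclockwise cyclic order. Choose their values in the interval $(\phi_3-\pi,\phi_3+\pi]$. Since $a_3$ meets $b_2$ before $b_1$, we have $\psi_2<\psi_1<\phi_3+\pi$. The cyclic order then forces $\psi_2<\psi_3<\psi_1$, and (\ref{time}) completes the proof.

We shall need one algebraic property of grids. Let $p_i=\tan(\phi_i/2)$ and $q_j=\tan(\psi_j/2)$, rotating the axes if necessary to keep these finite. Then
\beq
X_{ij}={\rho\over1+p_iq_j}\,(q_j-p_i,\ 1-p_iq_j,\ p_i+q_j,\ 0).
\eeq
Define nonzero weights, up to a common factor, by
\beq\label{weights}
w_{ij}\propto(p_{i+1}-p_{i+2})(q_{j+1}-q_{j+2})(1+p_iq_j).
\eeq
Apart from the first two factors in (\ref{weights}), both $w_{ij}$ and $w_{ij}X_{ij}$ are affine in $p_i$ and in $q_j$ separately. Their sums over $i$ alone, or over $j$ alone, therefore vanish. In other words, the weights annihilate any affine function along any of the six lines. For a quadratic form $F$ it follows that
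\beq\label{quad}
\sum_iF(k_i)\sum_jw_{ij}t_{ij}^2=\sum_{i,j}w_{ij}F(X_{ij})=\sum_jF(l_j)\sum_iw_{ij}t_{ij}^2 .
\eeq
For the triangle we may take $w_{ii}=1$ and $w_{ij}=-1/2$ for $i\neq j$. The weighted sum of a coordinate along one ray is then its value at the midpoint minus its mean value at the ends. This is the local deflection of the ray from its chord.

\section{Local deflection of six rays in curved spacetime}

Take Riemann normal coordinates about an event $\cO$. Dots between vectors denote Minkowski products of components, and $R(A,B,C,D)=R_{\alpha\beta\gamma\delta}A^\alpha B^\beta C^\gamma D^\delta$, with the curvature evaluated at $\cO$. We write $n=\hat z$. Lengths are measured in some fixed unit, for example $r$ in Schwarzschild geometry.

Fix the angles of a grid, and draw it in these coordinates with $\rho$ small. We compare it with six true rays $Y(s)$, affinely parametrized and also called $a_i$ and $b_j$, which follow the ideal lines $X(s)$ to a small tolerance $\delta\ge\rho$:
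\beq\label{tol}
Y=X+O(\delta\rho),\qquad \dot Y=\dot X+O(\delta).
\eeq
This is to hold for $|s|\le K\rho$, where $K$ is fixed and large enough to include all the crossings. The constants in the $O$ symbols depend only on the metric near $\cO$, on $K$, and on the angles.

Because $k_i\cdot l_j\ne0$, there is a unique pair of events $P_{ij}$ on $a_i$ and $Q_{ij}$ on $b_j$ for which the \emph{miss vector}
\beq
m_{ij}=P_{ij}-Q_{ij}
\eeq
is orthogonal to $k_i$ and $l_j$. Their parameter values are $t_{ij}+O(\delta\rho)$. The miss vector vanishes exactly when the two rays meet. It lies in the plane spanned by the orthonormal vectors $n$ and $X_{ij}/\rho$. Up to a relative error $O(\delta)$, it is the transverse separation of the two pulses in a frame in which they approach head-on. We suppose that
\beq
|m_{ij}|\le\mu\quad\hbox{for }(i,j)\ne(3,3),
\eeq
and write $\Lambda=\rho^3+\mu$.

It is always possible to achieve $\mu=0$ with $\delta=\rho$. Choose $a_1$ and $a_2$ close to their ideal lines, and three events on $a_1$ close to the $X_{1j}$. The light cone of the $j$th event cuts $a_2$ near $X_{2j}$, and this defines $b_j$. Next choose an event on $b_1$ close to $X_{31}$. Its light cone cuts $b_2$ near $X_{32}$, and this defines $a_3$. In Minkowski space all these intersections are transverse, since $k_i\cdot l_j\neq0$. When coordinates and metric are rescaled to make the grid of unit size, the metric and its derivatives differ from their Minkowski values by $O(\rho^2)$. By the implicit function theorem the intersections persist, and are displaced by $O(\rho^2)$ relative to the size of the grid.

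We now calculate the misses. In normal coordinates the geodesic equation and the null condition read\cite{mtw}
\beq\label{geo}
\ddot Y^\alpha=-{2\over3}R^\alpha{}_{\beta\gamma\delta}\dot Y^\beta Y^\gamma\dot Y^\delta+O(\rho^2),\qquad
\dot Y\cdot\dot Y={1\over3}R(Y,\dot Y,Y,\dot Y)+O(\rho^3).
\eeq
Two functions measure the departure of an event from the hyperboloid:
\beq
h(Y)=n\cdot Y-A_1(Y),\qquad f(Y)={Y\cdot Y-\rho^2\over2\rho}-A_2(Y).
\eeq
Here $A_1$ and $A_2$ are affine functions of $(t,x,y)$, chosen so that $h$ and $f$ vanish at $P_{11},P_{12},P_{21},P_{22}$. This choice is possible because the lines $a(\phi_1)$ and $a(\phi_2)$ are skew, so that the four ideal meetings are not coplanar. By (\ref{tol}), the values to be fitted are $O(\delta\rho)$, and the gradients of $A_1$ and $A_2$ are $O(\delta)$. Differentiating twice along an $a$ ray and using (\ref{geo}), we obtain
\beq\label{hf}
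\ddot h=-{2\over3}R(n,k,X,k)+O(\delta\rho),\qquad
\ddot f=-{1\over3\rho}R(X,k,X,k)+O(\delta\rho).
\eeq
The same holds on a $b$ ray with $l$ in place of $k$. The leading terms are $O(\rho)$. They are constant along each ray, because they are unchanged by $X\to X+sk$. We denote them by $\ddot h_0$ and $\ddot f_0$.

On $a_1$ and $a_2$, the function $h$ has two zeros a distance of order $\rho$ apart, so (\ref{hf}) gives $h=O(\rho^3)$. It follows that $h=O(\Lambda)$ at the two points $Q_{1j}$ and $Q_{2j}$ of each $b_j$, and hence along all of $b_j$. The same argument with $P_{31}$ and $P_{32}$ covers $a_3$, and it applies equally to $f$. Thus, on all six rays,
\beq\label{bounds}
h,\,f=O(\Lambda),\qquad \dot h,\,\dot f=O(\Lambda/\rho).
\eeq
From the definitions,
\begin{align}
h(P_{ij})-h(Q_{ij})&=n\cdot m_{ij}+O(\delta|m_{ij}|),\label{hm}\\
f(P_{ij})-f(Q_{ij})&=X_{ij}\cdot m_{ij}/\rho+O(\delta|m_{ij}|).\label{fm}
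\end{align}
These are the two components of $m_{ij}$, so (\ref{bounds}) shows that $m_{33}$ is also $O(\Lambda)$.

Multiply (\ref{hm}) by $w_{ij}$ and sum. By (\ref{bounds}), we may evaluate $h$ at the ideal parameter values $t_{ij}$ at a cost of $O(\delta\Lambda)$. On each ray $h$ equals an affine function of $s$, plus $\ddot h_0s^2/2$, plus $O(\delta\rho^3)$, and the weights remove the affine part. Therefore
\beq\label{sum}
\sum_{i,j}w_{ij}\,n\cdot m_{ij}={1\over2}\sum_i\ddot h_0(a_i)\sum_jw_{ij}t_{ij}^2-{1\over2}\sum_j\ddot h_0(b_j)\sum_iw_{ij}t_{ij}^2+O(\delta\Lambda).
\eeq
The same equation holds with $X_{ij}/\rho$ in place of $n$ and $\ddot f_0$ in place of $\ddot h_0$.

It remains to evaluate the curvature terms. For a vector $v$ with $v^z=0$, define the bivector
\beq
Jv=v^t\,\hat x\wedge\hat y+v^y\,\hat x\wedge\hat t-v^x\,\hat y\wedge\hat t .
\eeq
Equations (\ref{aray}) and (\ref{bray}) give
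\beq\label{J}
X\wedge k=\rho\,Jk\quad\hbox{on an $a$ line},\qquad X\wedge l=-\rho\,Jl\quad\hbox{on a $b$ line}.
\eeq
The bivector enters $\ddot f_0$ twice, so $\ddot f_0$ is the \emph{same} quadratic form in the tangent for both families. By (\ref{quad}), the two families cancel:
\beq\label{inplane}
\sum_{i,j}w_{ij}\,X_{ij}\cdot m_{ij}/\rho=O(\delta\Lambda).
\eeq
The bivector enters $\ddot h_0$ only once, and there the two families add. Each Ricci term in $R(n,k,X,k)$ contains one of the factors $n\cdot X$, $n\cdot k$, $k\cdot X$ or $k\cdot k$, all of which vanish. We may thus replace $R$ by the Weyl tensor $C$. Introduce the quadratic form
\beq\label{B}
\cB(v)=-v^tC(n,v,\hat x,\hat y)-v^yC(n,v,\hat x,\hat t\,)+v^xC(n,v,\hat y,\hat t\,)={}^*C(n,v,n,v),
\eeq
where ${}^*C_{\alpha\beta\gamma\delta}={1\over2}C_{\alpha\beta}{}^{\sigma\tau}\epsilon_{\sigma\tau\gamma\delta}$ and $\epsilon_{txyz}=1$. By (\ref{J}), $\ddot h_0=(2\rho/3)\cB(k)$ on an $a$ ray, and $\ddot h_0=-(2\rho/3)\cB(l)$ on a $b$ ray. Equations (\ref{sum}) and (\ref{quad}) now yield our main result:
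\beq\label{general}
\sum_{i,j}w_{ij}\,n\cdot m_{ij}={2\rho\over3}\sum_{i,j}w_{ij}\,{}^*C(n,X_{ij},n,X_{ij})+O\!\left(\delta\rho^3+\delta\mu\right).
\eeq
If the eight coincidences are exact, only $m_{33}$ survives on the left, and (\ref{inplane}) shows that it points along $n$ to leading order. If they are not exact, the weights say how to correct for the residual misses. The placement of the lamps need only be accurate to a small fraction of $L$, since $\delta$ enters as a relative error.

For the triangle, the midpoints lie at radius $\rho$ and the corners at radius $2\rho$, and
\beq
\sum_{i,j}w_{ij}\cB(X_{ij})=-{3L^2\over4}\cB(\hat t\,)-{3L^2\over8}\left[\cB(\hat x)+\cB(\hat y)\right].
\eeq
From (\ref{B}), $\cB(\hat t\,)=C_{tzxy}$. The cyclic identity gives $\cB(\hat x)+\cB(\hat y)=C_{zxyt}-C_{zyxt}=C_{tzxy}$ as well. The sum is therefore $-(9L^2/8)C_{tzxy}$. With $\mu=0$, $\delta=\rho=L/2\sqrt3$ and $d=n\cdot m_{33}$, equation (\ref{general}) becomes equation (\ref{main}).

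No part of the Weyl tensor escapes this test. The component in (\ref{main}) is ${}^*C(n,\hat t,n,\hat t\,)$, and Alice may choose the orthonormal pair $\hat t,n$ freely. Suppose that it vanished for every choice. Then the polynomial ${}^*C(A,B,A,B)$ would vanish whenever $A$ and $B$ span a timelike plane, an open condition, and so would vanish identically. The tensor ${}^*C$ has all the algebraic symmetries of a curvature tensor, and such a tensor is determined by these sectional values. Hence $C=0$. Since Weyl tensors form a ten-dimensional space, ten suitably chosen frames determine $C$. Combining this with \S 3, we conclude:

\emph{If the Weyl tensor does not vanish at $\cO$, then every neighborhood of $\cO$ contains six rays whose record reveals gravity.}

\section{Schwarzschild geometry and finite mass particles}

Let Alice's laboratory be at rest at radius $r>2M$, and let $\hat t,\hat x,\hat y,\hat z$ now denote its frame. Weyl components with an odd number of time indices vanish in this frame, and\cite{mtw}
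\beq
E_{ij}\equiv C_{titj}={M\over r^3}\left(\delta_{ij}-3\hat r_i\hat r_j\right).
\eeq
Because $C$ is traceless, $C_{zxxy}=-E_{zy}$ and $C_{zyxy}=E_{zx}$. Equation (\ref{B}) becomes $\cB(v)=2v^t(v^xE_{zy}-v^yE_{zx})$. Tilt the plane of the rays through an angle $\theta$ about the horizontal $x$ axis, so that $\hat r=(0,\sin\theta,\cos\theta)$. Then
\beq
\cB(v)=-{3M\over r^3}\,v^tv^x\sin2\theta .
\eeq
A triangle at rest in the laboratory gives no signal at this order. We therefore apply to the nine events a Lorentz boost of velocity $Vc$ along $x$. Nothing material has to move: the boost only prescribes where and when the lamps flash and the pulses meet. The time axis of the triangle is now $\gamma(1,V,0,0)$, with $\gamma=(1-V^2)^{-1/2}$, and in physical units (\ref{main}) gives
\beq\label{schw}
d={3\sqrt3\over8}\,\gamma^2V\sin2\theta\;{GML^3\over c^2r^3}+O(L^4).
\eeq
The coefficient of $L^3$ is exact in $GM/rc^2$.

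We can check (\ref{schw}) independently in the weak field, using isotropic coordinates and the Newtonian potential $\Phi$. A ray in the plane $z=0$ obeys $\ddot z=-2(k^t)^2\partial_z\Phi$, and $\partial_z\Phi\simeq g_z+E_{zy}\,y$ with $g_z$ constant. Its deflection from its chord is $-\ddot zL^2/8$, evaluated at the midpoint. On side $i$, the midpoint has $y=\rho\sin\phi_i$, and the two rays have time components $\gamma(1\mp V\sin\phi_i)$. The $a$ deflections minus the $b$ deflections add up to
\beq
-\gamma^2VL^2\sum_i\sin\phi_i\,(g_z+E_{zy}\,\rho\sin\phi_i)=-{3\over2}\gamma^2VL^2\rho\,E_{zy},
\eeq
which agrees with (\ref{schw}). The uniform field has dropped out. This is a general feature. In any coordinates, a constant connection gives every ray an acceleration that is the same quadratic form in its tangent, and (\ref{quad}) removes it. The term that produces the factor $3-\lambda$ in (\ref{drop}) is of just this kind.

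We turn to particles of finite mass, in an arbitrary spacetime. Let them run along the sides of the triangle with speed $\beta$, measured in its rest frame, to which $\hat t$ again refers. Write $\nu_i$ for the outward unit normal to side $i$, and $e_i$ for its counterclockwise unit tangent. The ideal world lines are $\rho\nu_i+s(\hat t/\beta\pm e_i)$. They meet at $s=0$ and $s=\pm L/2$, so the weights are unchanged. We assume that all nine misses are at most $\mu$. This can be arranged with $\mu=O(L^3)$ by joining the ideal departure and arrival events with timelike geodesics.

The argument for $h$ that led to (\ref{sum}) did not use the null condition, and it applies here with $s$ in place of $t$. We have $\ddot h_0=-(2\rho/3)R(n,k,\nu_i,k)$ with $k=\hat t/\beta\pm e_i$, and $\sum_jw_{ij}s_{ij}^2=-L^2/4$. Only terms odd in $e_i$ survive the subtraction, and the right side of (\ref{sum}) becomes, to leading order,
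\beq
{\rho L^2\over6\beta}\sum_i\left[R(n,\hat t,\nu_i,e_i)+R(n,e_i,\nu_i,\hat t\,)\right].
\eeq
The first terms add up to $3R_{ztxy}$. The second terms add up to ${3\over2}(R_{zyxt}-R_{zxyt})={3\over2}R_{ztxy}$. A component with four different indices contains no Ricci contribution, and so
\beq\label{massive}
\sum_{i,j}w_{ij}\,n\cdot m_{ij}=-{\sqrt3\over8\beta}\,L^3C_{tzxy}+O\!\left(\delta L^3+\delta\mu\right),
\eeq
with constants that now depend on $\beta$ as well. When the departures and arrivals coincide exactly, the left side is the sum of the three midpoint gaps. Equation (\ref{massive}) is the invariant counterpart of (\ref{drop}). The signal is $1/\beta$ times that for light, and passes continuously into (\ref{main}) as $\beta\to1$.

\section{Five rays are not enough}

Could a more ingenious experiment manage with fewer rays? We use two standard properties of a convex normal neighborhood.\cite{he} Any two events in $\cU$ are joined by exactly one geodesic in $\cU$. If they are also joined by a causal curve in $\cU$ that is not an unbroken null geodesic, then the joining geodesic is timelike.

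Call a closed chain of distinct rays, with distinct meetings as vertices, a \emph{polygon}. Go once around it, marking a side $+$ if it is traversed toward the future and $-$ otherwise. Three rules follow.
\begin{enumerate}
\item[(i)] Two rays meet at most once. This is the uniqueness of geodesics.
\item[(ii)] Every polygon has at least two sides of each sign. If a sign were absent, there would be a closed causal curve, and hence a timelike geodesic from an event to itself. If it occurred once, the ends of that side would be joined both by a null geodesic and by a broken causal curve. In particular, there are no triangles of rays in spacetime.
\item[(iii)] Two rays that meet a third ray at different events do not meet each other. A meeting off the third ray would violate (ii), and a meeting on it would violate (i).
\end{enumerate}
These rules hold in Minkowski space too. We shall reproduce there any record of at most five rays, by induction on the number of rays.

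Suppose first that some ray carries at most one meeting. Remove it, and reproduce the record of the others. If the removed ray had a meeting, choose an event $q$ in the corresponding position. This is either an existing meeting, or a new point in the appropriate interval of one line. If it had none, choose $q$ off all the lines. The squared interval from $q$ is an affine function along any null line, and vanishes identically only if the line contains $q$. Each line not through $q$ is therefore met by at most one null line through $q$. All but finitely many null directions at $q$ thus give a new line with no unwanted meetings, and the record is restored.

We may now assume that every ray carries at least two meetings. Walking from meeting to meeting, and changing rays each time, we eventually close a polygon. By (ii), it has four or five sides.

Suppose that there is a quadrilateral, with sides $a_1,b_1,a_2,b_2$ in cyclic order. By (iii), opposite sides do not meet. A fifth ray, if present, meets two of the sides at different events. By (iii) these sides are opposite, and we may call them $a_1$ and $a_2$. Neither event is a vertex, for otherwise the fifth ray would meet two adjacent sides at different events. By (iii) again, it meets neither $b_1$ nor $b_2$. The configuration is thus a ladder, with rails $a_1,a_2$ and two or three disjoint rungs.

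Call a rung \emph{outgoing} if it meets $a_1$ first, and \emph{incoming} otherwise. Apply (ii) to the quadrilateral formed by two rungs and the rails. If the rungs are of the same type, they receive opposite signs. So do the rails, which means that the two rungs occur in the same order on both. If the rungs are of different types, they receive the same sign, and both rails must receive the other. The outgoing rung is then the earlier on $a_1$ and the later on $a_2$. Up to labels, the record is therefore fixed by the numbers of outgoing and incoming rungs.

In Minkowski space take the rails to be $(s,s,0,0)$ and $(s',-s',1,0)$. Two of their points are null separated exactly when
\beq
4ss'=-1 .
\eeq
Every $s<0$ gives an outgoing rung, and every $s>0$ an incoming one. We can choose any number of each, and by (iii) there are no other meetings. The record is reproduced.

If there is no quadrilateral, the five rays form a pentagon. Any two nonadjacent sides meet a common neighbor at different events, so by (i) and (iii) the vertices are the only meetings. The record is then fixed by the sequence of signs. By (ii), reversing the direction of travel if necessary, there are three signs $+$ and two signs $-$. Consider the five null vectors
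\beq
2\left(1,\cos{2\pi j\over3},\sin{2\pi j\over3},0\right)\quad(j=1,2,3),\qquad -3\,(1,0,0,\pm1).
\eeq
Three point to the future and two to the past, no two are parallel, and their sum is zero. Laid end to end in the order prescribed by the signs, they form the required pentagon. This exhausts the cases.

A dilation shrinks any of these Minkowski configurations until all its meetings lie inside an elevator of any given size. Together with \S 4, we have proved the following:

\emph{No record of five or fewer light rays reveals gravity. Near an event at which the Weyl tensor does not vanish, the least number of rays that can reveal it is exactly six.}

\section{Discussion}

Alice can indeed tell gravity from acceleration by the local deflection of light, as Ref.~\onlinecite{bal} proposed. She cannot do it at order $H^2$, where the EP is exact. The difference first appears at third order in the size of the apparatus, and is given by (\ref{general}). Six rays detect everything that light paths can detect. A region in which the Weyl tensor vanishes is locally conformally flat, and small experiments there have Minkowski records, whatever the number of rays. In vacuum the Weyl tensor is the whole Riemann tensor, so the test detects every vacuum field with nonzero curvature.

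The minimum of six refers to records of light rays. Experiments that also measure times, angles, frequencies or polarizations belong to a different class. Synge's five-point curvature detector\cite{syn} uses clocks, and Frauendiener\cite{fra} has shown how the magnetic part of the Weyl tensor appears in the time delay between counter-propagating signals. With massive particles, four geodesics forming a complete quadrilateral already give an incidence test.\cite{nb} Such a figure contains triangles, which rule (ii) forbids for light. We have also not minimized the number of events: the grid has nine, against eight in Ref.~\onlinecite{nb}. If each ray is counted as two separate legs, the grid has twelve, still fewer than sixteen.

The test is one of principle, and it treats pulses as ideal rays. At the surface of the Earth, with $L=1$~km, $V=3/5$ and $\theta=45^\circ$, equation (\ref{schw}) gives $d\approx10^{-14}$~m, far below the width of any real beam. Unlike the much larger drop in (\ref{drop}), however, this gap cannot be produced or removed by a choice of coordinates, or by any motion of the elevator.

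\begin{thebibliography}{99}

\bibitem{bal} S. A. Balbus, ``Determining the difference between local acceleration and local gravity: Applications of the equivalence principle to relativistic trajectories,'' Am. J. Phys. {\bf 92}, 444--449 (2024); arXiv:2403.03965.

\bibitem{dm} E. D\'{\i}az-Miguel, ``The local deflection of light,'' arXiv:0809.4113 (2008).

\bibitem{er} J. Ehlers and W. Rindler, ``Local and global light bending in Einstein's and other gravitational theories,'' Gen. Relativ. Gravit. {\bf 29}, 519--529 (1997).

\bibitem{nb} A. V. Nenashev and S. D. Baranovskii, ``How to detect the spacetime curvature without rulers and clocks,'' arXiv:2302.12209 (2023).

\bibitem{cve} C.-M. Claudel, K. S. Virbhadra, and G. F. R. Ellis, ``The geometry of photon surfaces,'' J. Math. Phys. {\bf 42}, 818--838 (2001).

\bibitem{fhp} T. Foertsch, W. Hasse, and V. Perlick, ``Inertial forces and photon surfaces in arbitrary spacetimes,'' Class. Quantum Grav. {\bf 20}, 4635--4651 (2003).

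\bibitem{mtw} C. W. Misner, K. S. Thorne, and J. A. Wheeler, {\it Gravitation} (Freeman, San Francisco, 1973). See \S 11.6 for normal coordinates and \S 31.2 for the Schwarzschild curvature.

\bibitem{he} S. W. Hawking and G. F. R. Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, Cambridge, 1973), \S 4.5.

\bibitem{syn} J. L. Synge, {\it Relativity: The General Theory} (North-Holland, Amsterdam, 1960), Chap.~XI, \S 8.

\bibitem{fra} J. Frauendiener, ``Gravitational waves and the Sagnac effect,'' arXiv:1808.08653 (2018).

\end{thebibliography}

\end{document}
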